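\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CM{{\cal C}_M}

\begin{document}

\title{A short proof of convergence to equilibrium\\
for a thin film on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation $u_t+\partial_x[u^n(u_{xxx}+\alpha^2u_x-\sin x)]=0$
describes, for $n=3$ and $\alpha=1$, a liquid film draining around a
horizontal cylinder at rest. Burchard, Chugunova and Stephens proved that
its strong solutions converge to the unique energy minimizer of the same
mass, provided that $\alpha\le 1$ or that no other steady state is
energetically accessible. We give a short, self-contained proof for all
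$n,\alpha>0$. Testing the equation of a single drop against a sine and a
cosine shows that a drop of width at most $2\pi/\alpha$ hangs from the
bottom of the cylinder and is determined by its mass. This one calculation
yields uniqueness both for the minimizer and for the steady state.
\end{abstract}

\section{Introduction and description of the results}

Fourth order equations of the form
\begin{equation}\label{eq:PDE}
u_t+\partial_x\bigl[u^n\,(u_{xxx}+\alpha^2u_x-\sin x)\bigr]=0\,,
\qquad x\in\Omega=\RR/(2\pi\ZZ)\,,
\end{equation}
with $n>0$ and $\alpha>0$ govern the thickness $u\ge0$ of a viscous film
under surface tension and gravity. The leading example is $n=3$,
$\alpha=1$. This is Pukhnachev's model for the coating of a horizontal
cylinder~\cite{Pukh}, with the rotation switched off and with $x=0$ at the
lowest point. Solutions conserve the mass $M=\int_\Omega u\,dx$ and
dissipate the {\em energy}
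$$
E(u)=\int_\Omega\Bigl(\frac12u_x^2-\frac{\alpha^2}{2}u^2-u\cos x\Bigr)dx\,.
$$

The long-time behaviour was determined by Burchard, Chugunova and
Stephens~\cite{BCS}. Their main result is \cite[Theorem 4.3]{BCS}. Together
with the facts about steady states on which it rests, it says the following
for each $M>0$.
\begin{itemize}
\item The energy has exactly one nonnegative minimizer $u^*$ of mass $M$.
It is a positive film if $M(1-\alpha^2)>2\pi$, and otherwise a hanging drop
with zero contact angles.
\item If $\alpha\le1$, then $u^*$ is the only steady state of mass $M$, and
the strong solutions of that mass constructed by the method of Bernis and
Friedman converge to it in $H^1$.
\item If $\alpha>1$, convergence holds whenever all other steady states of
mass $M$ have more energy than the initial value. This is the case if the
initial energy is close to the minimum.
\end{itemize}
We will prove all three statements. As a by-product, the proviso for
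$\alpha>1$ can be dropped when the mass is small.

Strong solutions of thin film equations go back to Bernis and
Friedman~\cite{BF}; the lower order terms in Eq.~\eqref{eq:PDE} were
treated by Chugunova, Pugh and Taranets~\cite{CPT}. Without these terms,
convergence to the mean follows from the decay of entropy~\cite{BBD,BP}.
For Eq.~\eqref{eq:PDE} the entropy may grow, and \cite{BCS} adapts an
argument of Cheung and Chou~\cite{CC} to find a steady state among the
limit points of a solution. Most of the work lies in identifying that
state. In \cite{BCS} and its precursor~\cite{BCS0}, the minimizer is found
by symmetric decreasing rearrangement, including a case of equality,
followed by an analysis of the general solution of the Euler-Lagrange
equation. A second line of argument in~\cite{BCS} introduces
$L^2$-critical points, characterizes them by three kinds of variations,
classifies the steady states, and appeals to convexity for $\alpha\le1$.

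We replace both lines of argument by one observation. Call a state
{\em narrow} if it wets no arc longer than $2\pi/\alpha$. For $\alpha\le1$
every state is narrow, since the circle has length $2\pi$. For every
$\alpha$, minimizers are narrow by the second variation. It therefore
suffices to show that {\em there is only one narrow steady state of each
mass}, and this comes down to two integrals. No rearrangement, critical
point theory or convexity of $E$ is needed.

Several ingredients are borrowed. The compactness lemma, the concavity
argument for the contact angle, the parametrization of drops by their
contact point, and the dynamical argument of Section~\ref{sec:conv} are
those of~\cite{BCS}, in condensed form. Orthogonality to $\sin x$ and
$\cos x$ was used to exclude positive steady states on a rotating cylinder
in~\cite[Proposition 2.1]{CPT}, following Pukhnachev. Mean-zero second
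variations are a standard test for the instability of thin films,
see~\cite{LP}. Our contribution is Lemma~\ref{lem:drop} and the reduction
of both uniqueness questions to it.

\bigskip\noindent
{\bf Outline of the paper.} \ We work on
$$
\CM=\Bigl\{v\in H^1(\Omega)\ \Big\vert\ v\ge0,\ \int_\Omega v\,dx=M\Bigr\}\,,
\qquad M>0\,.
$$
For $v\in\CM$, set $P(v)=\{v>0\}$ and
$$
p(v)=v_{xx}+\alpha^2v+\cos x\,,\qquad
D(v)=\int_{P(v)}v^n\,\bigl(p(v)_x\bigr)^2\,dx\,,
$$
where the {\em dissipation} $D(v)$ is infinite unless
$p(v)\in H^1_{loc}(P(v))$. A {\em steady state} is a function
$v\in\CM\cap H^2(\Omega)$ such that $p(v)$ is constant on each component
of $P(v)$. These are the strong steady states with zero dissipation
of~\cite{BCS}. Being nonnegative and of class $C^1$, they satisfy $v_x=0$
wherever $v=0$. We call $v$ {\em narrow} if $P(v)$ contains no open arc of
length greater than $2\pi/\alpha$. (Arcs have length at most $2\pi$.)

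Section~\ref{sec:min} shows that minimizers exist and are narrow steady
states. Section~\ref{sec:steady} shows that such states are unique.
Section~\ref{sec:conv} contains the convergence result,
Theorem~\ref{thm:conv}. The estimates on the rate of convergence
in~\cite[Section 5]{BCS} are a separate matter, and we only recall one of
them at the end.

\section{Energy minimizers}\label{sec:min}

\begin{lemma}[Compactness]\label{lem:compact}
The energy is bounded below on $\CM$, and its sub-level sets are bounded
in $H^1$. Every minimizing sequence has a subsequence that converges in
$H^1$ to a minimizer.
\end{lemma}

\begin{proof}
For $v\in\CM$ we have $\int_\Omega v^2\,dx\le M\|v\|_\infty$ and
$\|v\|_\infty\le\frac{M}{2\pi}+\sqrt\pi\,\|v_x\|_2$. Hence
$E(v)\ge\frac12\|v_x\|_2^2-C(1+\|v_x\|_2)$ with $C=C(\alpha,M)$, which
gives the first two claims. A minimizing sequence thus has a subsequence
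$v_j$ that converges uniformly and weakly in $H^1$ to some $v\in\CM$. The
last two terms of the energy converge and the first is lower
semicontinuous, so $v$ is a minimizer. Then $E(v_j)\to E(v)$ forces
$\|(v_j)_x\|_2\to\|v_x\|_2$, and the convergence is strong.
\end{proof}

\begin{lemma}[First and second variation]\label{lem:min}
Every minimizer of $E$ on $\CM$ is a narrow steady state.
\end{lemma}

\begin{proof}
Let $v$ be a minimizer. For $\phi\in H^1(\Omega)$ set
$$
L(\phi)=\int_\Omega\bigl(v_x\phi_x-\alpha^2v\phi-\phi\cos x
+\lambda\phi\bigr)\,dx\,,
$$
with $\lambda\in\RR$ chosen so that $L(v)=0$. The derivative of $E$ at $v$
along the segment to $w\in\CM$ is $L(w-v)=L(w)$, and it must be
nonnegative. By scaling, $L(\phi)\ge0$ for all $\phi\ge0$. If $\phi$ has
compact support in $P(v)$, we apply this to $v\pm\eps\phi$ and obtain
$L(\phi)=0$. Thus, in the sense of distributions,
$$
p(v)\le\lambda\quad\mbox{on }\Omega\,,\qquad
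p(v)=\lambda\quad\mbox{on }P(v)\,.
$$

By the inequality, $v-\frac{\lambda+1}{2}x^2$ is concave on $\RR$, so $v$
has one-sided derivatives with $v_x(x_+)\le v_x(x_-)$. At a zero of $v$ we
also have $v_x(x_-)\le0\le v_x(x_+)$, so both vanish. By the equation, $v$
is smooth on $P(v)$ and $v_{xx}$ is bounded there. It follows that $v_x$
exists everywhere, vanishes off $P(v)$, and is Lipschitz continuous. Hence
$v\in H^2$ is a steady state.

If $v$ is not narrow, then $P(v)$ contains an arc $[c-\ell,c+\ell]$ with
$\frac\pi\alpha<\ell<\pi$. Let $\phi(x)=\sin\frac{\pi(x-c)}{\ell}$ on this
arc and $\phi=0$ elsewhere. Since $\phi$ has mean zero, $v+\eps\phi\in\CM$
for small $\eps>0$. Since $L(\phi)=0$,
$$
E(v+\eps\phi)-E(v)=\frac{\eps^2\ell}{2}
\Bigl(\frac{\pi^2}{\ell^2}-\alpha^2\Bigr)<0\,,
$$
a contradiction.
\end{proof}

\section{Steady states}\label{sec:steady}

On a wet interval, a steady state solves a second order linear equation
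with four boundary conditions. The two resulting solvability conditions
carry all the information that we need. For $0<\tau\le\pi$ with
$\alpha\tau<\pi$, define
$$
\kappa(\tau)=\frac{1}{\sin\alpha\tau}\int_0^\tau\sin y\,\sin\alpha y\,dy>0\,.
$$

\begin{lemma}[Narrow drops hang from the bottom]\label{lem:drop}
Let $v$ be a narrow steady state that vanishes somewhere. Then
$P(v)=(-\tau,\tau)$ for some $\tau\in(0,\pi]$ with $\alpha\tau<\pi$, and
$p(v)=\cos\tau+\kappa(\tau)$ on $P(v)$.
\end{lemma}

\begin{proof}
Let $(c-\tau,c+\tau)$ be a component of $P(v)$, so that $\tau\le\pi$ and
$\alpha\tau\le\pi$, and let $\lambda$ be the value of $p(v)$ on it. The
function $w(y)=v(c+y)$ on $[-\tau,\tau]$ solves
\begin{equation}\label{eq:ODE}
w''+\alpha^2w=\lambda-\cos(c+y)\,,\qquad w(\pm\tau)=w'(\pm\tau)=0\,.
\end{equation}
As $w\ge0$, the one-sided derivatives $w''(\pm\tau)=\lambda-\cos(c\pm\tau)$
are nonnegative, and so is their mean $k=\lambda-\cos c\,\cos\tau$.

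Multiply Eq.~\eqref{eq:ODE} by $\sin\alpha y$ or $\cos\alpha y$ and
integrate. The left side gives zero after two integrations by parts. On the
right, we expand $\cos(c+y)$, drop the odd terms, and in the second case
integrate by parts once. With $J=\int_0^\tau\sin y\,\sin\alpha y\,dy$, the
result is
\begin{align*}
0&=\frac12\int_{-\tau}^\tau\bigl(\lambda-\cos(c+y)\bigr)\sin\alpha y\,dy
=J\sin c\,,\\
0&=\frac\alpha2\int_{-\tau}^\tau\bigl(\lambda-\cos(c+y)\bigr)\cos\alpha y\,dy
=k\sin\alpha\tau-J\cos c\,.
\end{align*}
Because $\tau$ and $\alpha\tau$ lie in $(0,\pi]$, we have $J>0$ and
$k\sin\alpha\tau\ge0$. Therefore $\sin c=0$ and $\cos c\ge0$, that is,
$c=0$ in $\Omega$. In particular, $P(v)$ has only one component. The second
identity now reads $(\lambda-\cos\tau)\sin\alpha\tau=J>0$, which gives
$\alpha\tau<\pi$ and the value of $\lambda$.
\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
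For all $\alpha>0$ and $M>0$ there is exactly one narrow steady state $u^*$
in $\CM$. It is the unique minimizer of $E$ on $\CM$, and every minimizing
sequence converges to it in $H^1$. If $\alpha\le1$, it is the only steady
state in $\CM$.

If $M(1-\alpha^2)>2\pi$, then
\begin{equation}\label{eq:film}
u^*(x)=\frac{M}{2\pi}+\frac{\cos x}{1-\alpha^2}\,.
\end{equation}
Otherwise, $u^*$ is a drop as in Lemma~\ref{lem:drop}, whose contact point
$\tau$ increases strictly and continuously with $M$.
\end{theorem}

\begin{proof}
Let $v\in\CM$ be a narrow steady state. Suppose first that $v>0$
everywhere. Then $\alpha\le1$ by narrowness, and $p(v)$ is constant on
$\Omega$. Testing against $\cos x$ gives
$(1-\alpha^2)\int_\Omega v\cos x\,dx=\pi$, so $\alpha<1$. The periodic
solution of mass $M$ is then unique and given by Eq.~\eqref{eq:film}. Its
positivity means that $M(1-\alpha^2)>2\pi$.

Suppose next that $v$ has a zero. By Lemma~\ref{lem:drop}, it solves
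Eq.~\eqref{eq:ODE} with $c=0$ and $\lambda=\cos\tau+\kappa(\tau)$, and is
therefore determined by $\tau$. Integrating that equation gives
\begin{equation}\label{eq:mass}
M=m(\tau):=\frac{2}{\alpha^2}
\bigl(\tau\kappa(\tau)+\tau\cos\tau-\sin\tau\bigr)\,.
\end{equation}
Since $\kappa'=\sin\tau-\alpha\kappa\cot\alpha\tau$, and $s\cot s<1$ for
$0<s<\pi$,
$$
m'(\tau)=\frac{2\kappa(\tau)}{\alpha^2}\,
\bigl(1-\alpha\tau\cot\alpha\tau\bigr)>0\,.
$$
Thus $M$ determines $\tau$. Moreover, $M(1-\alpha^2)\le2\pi$. This is
trivial for $\alpha\ge1$, while for $\alpha<1$ we compute
$\kappa(\pi)=\frac1{1-\alpha^2}$ and
$M\le m(\pi)=\frac{2\pi}{1-\alpha^2}$.

The mass therefore decides which case occurs, and in either case it
determines $v$. Existence and the claims about minimizers follow from
Lemmas~\ref{lem:compact} and~\ref{lem:min}. For $\alpha\le1$, every steady
state is narrow.
\end{proof}

The next result is not needed for the convergence proof. It shows when the
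extra hypothesis for $\alpha>1$ is met.

\begin{corollary}[Low energy or small mass]\label{cor:gap}
Let $\alpha>1$. For each $M>0$ there is an $E_1>E(u^*)$ such that $u^*$ is
the only steady state in $\CM$ with energy below $E_1$. If $M$ is
sufficiently small, one can take $E_1=\infty$.
\end{corollary}

\begin{proof}
If either claim fails, Theorem~\ref{thm:unique} yields steady states $v_j$
that are not narrow and converge in $L^1$ to $v=u^*$ or to $v=0$,
respectively. Each $P(v_j)$ contains an arc of length $2\pi/\alpha$, and we
may assume that the centers of these arcs converge. Passing to the limit in
distributions, we find that $v_{xxx}+\alpha^2v_x=\sin x$ on an open arc of
length $2\pi/\alpha$. The support of $v$ is shorter than this arc, so $v$
vanishes on an open part of it. There the equation reads $0=\sin x$, which
is absurd.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

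Write $u(t)=u(\cdot,t)$ and $E_0=E(u(0))$. We use only three properties of
a solution $u:[0,\infty)\to\CM$. There are constants $A,B\ge0$ such that
\begin{align}
\int_0^T\|u_{xx}(t)\|_2^2\,dt&\le A+BT
&&\mbox{for all }T>0\,,\label{eq:H2}\\
E(u(T))+\int_0^TD(u(t))\,dt&\le E_0
&&\mbox{for all }T>0\,,\label{eq:energy}\\
\sup_{t\ge s}E(u(t))&\le E(u(s))
&&\mbox{for almost every }s>0\,.\label{eq:monotone}
\end{align}
For positive classical solutions, they follow from the $H^1$-bound in
Lemma~\ref{lem:compact} and the identities
$$
\frac{d}{dt}E(u)=-D(u)\,,\qquad
\frac{d}{dt}\int_\Omega G(u)\,dx
=\int_\Omega\bigl(-u_{xx}^2+\alpha^2u_x^2+u\cos x\bigr)\,dx\,,
$$
where $G\ge0$ and $G''(z)=z^{-n}$.

For the strong solutions of~\cite[Section 4]{BCS}, Eqs.~\eqref{eq:H2}
and~\eqref{eq:energy} are the standing assumptions, supplied by the
existence theory of~\cite{BF,CPT}. Monotonicity of the energy is used there
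as well, and we check that it comes with the construction. The method of
Bernis and Friedman produces $u$ as a limit of smooth solutions $u^\eps$ of
regularized equations. For each $T$, these converge uniformly on
$\Omega\times[0,T]$, are bounded in $L^2((0,T),H^2)$, and have
nonincreasing energy. Applying $\|w_x\|_2^2\le\|w\|_2\|w_{xx}\|_2$ to
$w=u^\eps-u$ shows that they converge in $L^2((0,T),H^1)$. Along a
subsequence, $u^\eps(s)\to u(s)$ in $H^1$ for almost every $s>0$. For such
$s$ and all $t\ge s$, lower semicontinuity gives
$$
E(u(t))\le\liminf E(u^\eps(t))\le\lim E(u^\eps(s))=E(u(s))\,,
$$
which is Eq.~\eqref{eq:monotone}. The following theorem therefore
contains~\cite[Theorem 4.3]{BCS}.

\begin{theorem}[Convergence to the minimizer]\label{thm:conv}
Let $n,\alpha,M>0$, and let $u:[0,\infty)\to\CM$ satisfy
Eqs.~\eqref{eq:H2}--\eqref{eq:monotone}. If $\alpha>1$, suppose also that
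$u^*$ is the only steady state in $\CM$ with energy at most $E_0$. Then
$$
\lim_{t\to\infty}\|u(t)-u^*\|_{H^1}=0\,.
$$
\end{theorem}

\begin{proof}
For each integer $j\ge1$, the mean of $\|u_{xx}(t)\|_2^2+jD(u(t))$ over
$0<t<j$ is at most $K=A+B+E_0-E(u^*)$, by Eqs.~\eqref{eq:H2}
and~\eqref{eq:energy}. We can thus choose a time $s_j\in(0,j)$ at which
Eq.~\eqref{eq:monotone} holds and $v_j=u(s_j)$ satisfies
$$
\|(v_j)_{xx}\|_2^2\le K\,,\qquad D(v_j)\le K/j\,.
$$
Along a subsequence, $v_j$ converges weakly in $H^2$ and strongly in $C^1$
to some $v\in\CM\cap H^2$, and $E(v)=\lim E(v_j)\le E_0$.

On any compact arc $I\subset P(v)$ we have $v_j\ge\delta>0$ for large $j$,
so that
$$
\int_I\bigl(p(v_j)_x\bigr)^2\,dx\le\delta^{-n}K/j\longrightarrow0\,.
$$
Since $p(v_j)\to p(v)$ weakly in $L^2$, it follows that $p(v)$ is constant
on $I$. Hence $v$ is a steady state, and $v=u^*$ by
Theorem~\ref{thm:unique} if $\alpha\le1$, or by hypothesis if $\alpha>1$.

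By Eq.~\eqref{eq:monotone},
$\limsup_{t\to\infty}E(u(t))\le\lim E(v_j)=E(u^*)$. So $u(t)$ is minimizing
along every sequence of times tending to infinity, and it converges to
$u^*$ in $H^1$ by Theorem~\ref{thm:unique}.
\end{proof}

\bigskip\noindent
{\bf Summary (the cylinder at rest).} \ For $n=3$ and $\alpha=1$ we have
$\kappa(\tau)=\frac12\bigl(\frac{\tau}{\sin\tau}-\cos\tau\bigr)$. By
Eqs.~\eqref{eq:ODE} and~\eqref{eq:mass}, every solution of mass $M$ that
satisfies Eqs.~\eqref{eq:H2}--\eqref{eq:monotone} converges in $H^1$ to the
drop
$$
u^*(x)=\frac12(\tau\sin\tau-x\sin x)
+\frac12(1+\tau\cot\tau)(\cos\tau-\cos x)\,,\qquad|x|<\tau\,,
$$
extended by zero, where $\tau\in(0,\pi)$ is the unique root of
$$
\frac{\tau^2}{\sin\tau}+\tau\cos\tau-2\sin\tau=M\,.
$$
The power-law lower bound of~\cite{BCS} follows as it does there. On the
dry arc of $u^*$, which has length $2(\pi-\tau)$, we have
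$u(t)\le\sqrt\pi\,\|u_x(t)-u^*_x\|_2$. Any solution that obeys the entropy
bound $\int_\Omega u(t)^{-3/2}\,dx\le S_0+K_0t$ must therefore satisfy
$$
\|u_x(t)-u^*_x\|_2\ge\frac1{\sqrt\pi}
\Bigl(\frac{2(\pi-\tau)}{S_0+K_0t}\Bigr)^{2/3}\,.
$$

\end{document}
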